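\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{KYconj}{The Kashio--Yoshizaki Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[Small relative units]{Small relative units in the cyclotomic $\Z_2$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the units other than $\pm1$ in the $n$th layer of the cyclotomic
$\Z_2$-extension of $\Q$ whose norm to the previous layer is $1$. Let $m_n$ be the
least mean square of the conjugates of such a unit. In connection with Weber's class
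number problem, Kashio and Yoshizaki conjectured an exact formula for $m_n$, and verified
it for $n\le6$. We show that their conjecture is false: it fails, by a constant factor,
for every $n\equiv5\pmod 6$ with $n\ge11$. The counterexamples belong to a sequence of
explicit units, one for each $n\ge2$, which attains the minimum for $2\le n\le6$.

In the other direction, we prove that $m_n\ge(24n+21)/5$, so that $m_n$ tends to
infinity.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge0$ put
\[
N=2^{n+1},\qquad \zeta=e^{\pi i/N},\qquad \B_n=\Q(\zeta+\zeta^{-1}).
\]
The field $\B_n$, of degree $2^n$, is the $n$th layer of the cyclotomic $\Z_2$-extension
of $\Q$, and its ring of integers is $\OO_n=\Z[\zeta+\zeta^{-1}]$. For $n\ge1$ the
automorphism $\tau\colon\zeta\mapsto-\zeta$ of $\Q(\zeta)$ restricts to the nontrivial
automorphism of $\B_n$ over $\B_{n-1}$. A {\it relative unit} of $\B_n$ is an element
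$\eps$ of $\OO_n$ with $\eps\,\tau(\eps)=\pm1$.

As in Cassels \cite{Cassels}, we write $\M(\beta)$ for the mean of $|\beta'|^2$ over the
conjugates $\beta'$ of a cyclotomic integer $\beta$. For $\beta\in\OO_n$ we have
$\Tr_{\B_n/\Q}(\beta^2)=2^n\M(\beta)$, and we use this to restate results on traces in
terms of $\M$. Our subject is the sequence
\[
m_n=\min\{\M(\eps)\mid \eps\in\OO_n,\ \eps\,\tau(\eps)=1,\ \eps\ne\pm1\}
\qquad(n\ge1).
\]
Put $c_1=2$, and for $n\ge2$ let $c_n$ be twice the integer nearest to $2^n/5$. The
following facts are due to Morisawa and Okazaki \cite{MO} and to Kashio and Yoshizaki
\cite{KY}.
\begin{itemize}
\item[(i)] {\bf Norm $-1$.} If $\eps\,\tau(\eps)=-1$ then $\M(\eps)\ge N-1$ \cite{MO}.
Komatsu conjectured this inequality for all relative units other than $\pm1$. What is
left of his conjecture is therefore the assertion $m_n\ge N-1$.
\item[(ii)] {\bf Small layers.} For $n\le6$ we have $m_n=1+8c_n$ \cite{KY}. These six
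values are $17,17,33,49,97,209$.
\item[(iii)] {\bf Even layers.} For all even $n$ we have $m_n\le1+8c_n$ \cite{KY}.
\end{itemize}
On this evidence the following was proposed in \cite{KY}.

\begin{KYconj}
For all $n\ge1$ we have $m_n=1+8c_n$.
\end{KYconj}

Our first result supplies a small relative unit in every layer from the second on. Here
$\Phi_d$ denotes the $d$th cyclotomic polynomial.

\begin{theorem}\label{T-units}
Let $n\ge2$, and put
\[
(F,b,w)=
\begin{cases}
(\Phi_5,\ 5,\ 8)&\text{if $n$ is even},\\
(\Phi_3\Phi_9,\ 9,\ 16)&\text{if $n\equiv1$ or $3\pmod 6$},\\
(\Phi_{21},\ 21,\ 32)&\text{if $n\equiv5\pmod 6$}.
\end{cases}
\]
Let $\ell$ be the integer nearest to $N/b$. Then $\eps_n=F(-\zeta)/F(\zeta)$ is an
element of $\OO_n$, different from $\pm1$, with $\eps_n\tau(\eps_n)=1$ and
\[
\M(\eps_n)=1+w\ell .
\]
\end{theorem}

For even $n$ this is the bound (iii) again, and we include that case only because the
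same proof covers it. The last case decides the conjecture.

\begin{cor}\label{C-false}
The Kashio--Yoshizaki Conjecture is false. For every $n\equiv5\pmod6$ with $n\ge11$ we
have
\[
m_n\le1+\tfrac{32}{21}(N-1)<1+8c_n .
\]
Moreover $\liminf_{n\to\infty}m_n/(1+8c_n)\le20/21$.
\end{cor}

For example, take $n=11$, so that $\zeta$ has order $8192$. The square of the unit
$\Phi_{21}(-\zeta)/\Phi_{21}(\zeta)$ has trace $2^{11}\cdot6241$, whereas the
conjectured minimum is $2^{11}\cdot6561$.

Theorem \ref{T-units} also accounts for the numerical evidence in (ii). For
$n=2,\dots,6$ it gives $\M(\eps_n)=17,33,49,97,209$, so $\eps_n$ is a minimal unit in
each of these layers. The values at $n=3$ and $n=5$ are the first terms of sequences
asymptotic to $\frac{16}{9}N$ and $\frac{32}{21}N$. They happen to agree with $1+8c_n$,
which is asymptotic to $\frac85N$.

Our second result goes in the opposite direction. The earlier lower bounds for $m_n$
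that we know of, those of \cite{MO} and \cite{KY}, do not grow with $n$; the best of
them is $m_n\ge33$ for $n\ge3$.

\begin{theorem}\label{T-lower}
For all $n\ge1$ we have $m_n\ge(24n+21)/5$.
\end{theorem}

This exceeds $33$ for every $n\ge7$, that is, for every layer not covered by (ii).

We do not determine $m_n$ for any $n\ge7$. Nor do we settle Komatsu's conjecture, which
is consistent with Theorem \ref{T-units} and much stronger than Theorem \ref{T-lower}.
A natural question, in place of the Kashio--Yoshizaki Conjecture, is whether
$m_n=\M(\eps_n)$ for all $n\ge2$.

\subsection{Background}
Weber proved that the class number of $\B_n$ is odd, and his class number problem asks
whether it is always $1$. Miller \cite{Miller} proved this for $n=6$, and also for $n=7$
under the generalised Riemann hypothesis. An unconditional computation for $n=7$ has
recently been reported by Senge \cite{Senge}. For general $n$, relative units enter
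through the method of Horie \cite{Horie}, which was developed further by Fukuda and
Komatsu \cite{FK} and by Morisawa and Okazaki. A prime dividing the ratio of the class
numbers of $\B_n$ and $\B_{n-1}$ produces a small relative unit, so lower bounds for
relative units exclude such primes. The sequence $m_n$ has been studied for this reason;
see \cite{KY}.

\section{Proof of Theorem \ref{T-units}}

We need two simple identities. The first is standard; compare \cite[(3.16)]{Cassels}.

\begin{lemma}\label{L-squares}
Let $J$ be a set of integers that are pairwise incongruent modulo $N$, and let
$a_j\in\Q$ for $j\in J$. Then the mean of $|\beta'|^2$ over the conjugates $\beta'$ of
$\beta=\sum_{j\in J}a_j\zeta^j$ is $\sum_{j\in J}a_j^2$. In particular the numbers
$\zeta^j$ $(j\in J)$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
The conjugates of $\zeta$ are the $N$ roots $\xi$ of $X^N+1$, and the mean of $\xi^k$
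over these roots is $0$ unless $N\mid k$. So when we average
\[
\Bigl|\sum_{j\in J}a_j\xi^j\Bigr|^2=\sum_{j,k\in J}a_ja_k\,\xi^{j-k}
\]
over $\xi$, only the terms with $j=k$ remain.
\end{proof}

\begin{lemma}\label{L-geom}
Let $b,\ell,c$ be positive integers with $b$ odd, and put
$G=\sum_{k=0}^{\ell-1}\zeta^{bk}$. Then
\[
\frac{1+\zeta^c}{1-\zeta^b}=
\begin{cases}
\zeta^cG&\text{if }N=b\ell+c,\\
G&\text{if }N=b\ell-c.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $(1-\zeta^b)G=1-\zeta^{b\ell}$. Since $\zeta^N=-1$, the right-hand side is
$1+\zeta^{-c}$ in the first case and $1+\zeta^c$ in the second.
\end{proof}

The three polynomials $F$ of the theorem have a property in common. In each case
$F(-X)/F(X)-1$ is the product of a quotient $(1+X^c)/(1-X^b)$ and a polynomial with few
terms.

\begin{prop}\label{P-ident}
In $\Q(X)$ we have
\begin{align}
\frac{\Phi_5(-X)}{\Phi_5(X)}
 &=1-2X(1-X)\,\frac{1+X^2}{1-X^5},\label{E-5}\\
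\frac{\Phi_3(-X)\Phi_9(-X)}{\Phi_3(X)\Phi_9(X)}
 &=1-2X(1-X)\,\frac{(1+X^2)(1+X^4)}{1-X^9},\label{E-9}\\
\frac{\Phi_{21}(-X)}{\Phi_{21}(X)}
 &=1+2X(1-X^3)(1-X^7)(1-X^8)\,\frac{1+X}{1-X^{21}}.\label{E-21}
\end{align}
\end{prop}

\begin{proof}
For $b=5$ and $b=9$ we have $F(X)=(1-X^b)/(1-X)$. Hence
\[
\frac{F(-X)}{F(X)}-1
=\frac{(1+X^b)(1-X)-(1+X)(1-X^b)}{(1+X)(1-X^b)}
=\frac{-2X(1-X^{b-1})}{(1+X)(1-X^b)}.
\]
Factorising $1-X^4$ and $1-X^8$ gives \eqref{E-5} and \eqref{E-9}.

Next,
\[
\Phi_{21}(X)=\frac{(1-X)(1-X^{21})}{(1-X^3)(1-X^7)}
=1-X+X^3-X^4+X^6-X^8+X^9-X^{11}+X^{12}.
\]
From the second expression,
\[
\Phi_{21}(-X)-\Phi_{21}(X)=2(X-X^3-X^9+X^{11})=2X(1-X^2)(1-X^8).
\]
Dividing by the first expression gives \eqref{E-21}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-units}]
The roots of $F$ have odd order, so $F(\pm\zeta)\ne0$. In each case $F$ has even degree
$d$ and satisfies $F(1/X)=X^{-d}F(X)$. Therefore $\eps_n$ is unchanged by
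$\zeta\mapsto\zeta^{-1}$, and so lies in $\B_n$. As $\tau$ exchanges $F(\zeta)$ and
$F(-\zeta)$, we also have $\eps_n\tau(\eps_n)=1$.

The order of $2$ is $4$ modulo $5$, and is $6$ modulo both $9$ and $21$. This gives the
second column of the table below. Note that $\ell\ge1$, because $n\ge2$. Now put
$X=\zeta$ in Proposition \ref{P-ident}, and apply Lemma \ref{L-geom} with
$c=|N-b\ell|$. The result is
\begin{equation}\label{E-expand}
\eps_n=1+2H(\zeta)\sum_{k=0}^{\ell-1}\zeta^{bk},
\end{equation}
where $H$ is the polynomial in the third column. The last column lists
$D=\deg H+b(\ell-1)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
n & N & H(X) & D\\ \hline
0\bmod4 & 5\ell+2 & -X^3+X^4 & N-3\\
2\bmod4 & 5\ell-2 & -X+X^2 & N-1\\
1\bmod6 & 9\ell+4 & -X^5+X^6-X^7+X^8 & N-5\\
3\bmod6 & 9\ell-2 & -X+X^2-X^5+X^6 & N-1\\
5\bmod6 & 21\ell+1 & X^2-X^5-X^9-X^{10}+X^{12}+X^{13}+X^{17}-X^{20} & N-2
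\end{array}
\]
In the last row, for instance, $H(X)=X^2(1-X^3)(1-X^7)(1-X^8)$.

Equation \eqref{E-expand} shows that $\eps_n$ is an algebraic integer, so that
$\eps_n\in\OO_n$. In every row $H$ has exactly $w/4$ nonzero coefficients. They are all
$\pm1$, and their exponents lie between $1$ and $b-1$. So when the product in
\eqref{E-expand} is multiplied out, we obtain $w\ell/4$ terms $\pm2\zeta^j$, with
distinct exponents $j$ satisfying $1\le j\le D\le N-1$. By Lemma \ref{L-squares},
\[
\M(\eps_n)=1+4\cdot\frac{w\ell}{4}=1+w\ell .
\]
As this is greater than $1$, we have $\eps_n\ne\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-false}]
For $n\equiv5\pmod6$ we have $\ell=(N-1)/21$, and the first inequality follows from
Theorem \ref{T-units}. By definition $|c_n-N/5|\le1$. Hence
\[
(1+8c_n)-\Bigl(1+\tfrac{32}{21}(N-1)\Bigr)
\ge\frac{8N}{5}-8-\frac{32(N-1)}{21}=\frac{8(N-85)}{105},
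\]
which is positive for $n\ge11$. The last assertion holds because
$\frac{32}{21}\big/\frac85=\frac{20}{21}$.
\end{proof}

\section{Proof of Theorem \ref{T-lower}}

Throughout this section $n\ge1$, and $\eps\in\OO_n$ satisfies $\eps\,\tau(\eps)=1$ and
$\eps\ne\pm1$. In terms of the usual $\Z$-basis of $\OO_n$ we write
\begin{equation}\label{E-basis}
\eps=a_0+\sum_{0<j<N/2}a_j(\zeta^j+\zeta^{-j})\qquad(a_j\in\Z).
\end{equation}
We begin with a congruence of the kind used in \cite{MO} and \cite{KY}, and give its
short proof.

\begin{lemma}\label{L-even}
The integer $a_0$ is odd, and all the other $a_j$ are even. Also $a_j\ne0$ for at least
one odd $j$.
\end{lemma}

\begin{proof}
If $a_j=0$ for all odd $j$ then $\tau(\eps)=\eps$, so that $\eps^2=1$. This has been
excluded.

The prime $2$ is totally ramified in $\Q(\zeta^2)$. Let $v$ be the normalised valuation
of $\B_{n-1}$ at its unique prime above $2$, and put $x=\zeta+\zeta^{-1}$. Then
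$x^2=(1+\zeta^2)(1+\zeta^{-2})$ is the norm to $\B_{n-1}$ of the prime element
$1+\zeta^2$ of $\Q(\zeta^2)$, and so $v(x^2)=1$. Write $\eps=y+zx$ with
$y,z\in\OO_{n-1}$. Then $z\ne0$, and the equation $\eps\,\tau(\eps)=1$ becomes
\[
(y-1)(y+1)=z^2x^2 .
\]
The right-hand side has odd valuation, so $v(y-1)\ne v(y+1)$. Since these two factors
differ by $2$, the smaller of their valuations is $v(2)$. It follows that
$v(y-1)\ge v(2)$, and also that $2v(z)+1>2v(2)$, whence $v(z)\ge v(2)$. Thus
$\eps-1\in2\OO_n$, as required.
\end{proof}

The main step is to show that \eqref{E-basis} cannot have very few terms. We bound the
order of a cyclic group by the determinant of a system of short relations. This device
is familiar from work on sets with no unique sum or difference; see Browkin, Divi\v s
and Schinzel \cite{BDS} and Leung and Schmidt \cite{LS}. Sets with no unique difference
are also used in \cite{BDKLLLM}, to restrict the levels of small cyclotomic integers.

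\begin{prop}\label{P-terms}
Let $s$ be the number of $j>0$ for which $a_j\ne0$ in \eqref{E-basis}. Then
\[
N\le4\cdot10^{(s-1)/2}.
\]
\end{prop}

\begin{proof}
Let $j_1,\dots,j_s$ be these indices, and let $e_1,\dots,e_s$ be the standard basis of
$\Z^s$. Define a homomorphism $\phi\colon\Z^s\to\Z$ by $\phi(e_k)=j_k$. Put
\[
V=\{0,\pm e_1,\dots,\pm e_s\},
\]
and for $u\in V$ put $a(u)=a_{|\phi(u)|}$. All the $a(u)$ are nonzero, and
\[
\eps=\sum_{u\in V}a(u)\zeta^{\phi(u)},\qquad
\tau(\eps)=\sum_{u\in V}a(u)(-\zeta)^{\phi(u)} .
\]
Consider the set of relations
\[
R=\{t-t'\mid t,t'\in V+V,\ \phi(t)\equiv\phi(t')\!\!\pmod N\}.
\]
We claim that $R$ spans $\Q^s$.

Suppose that it does not. Then there is a nonzero homomorphism $\psi\colon\Z^s\to\Z$
that vanishes on $R$. Define Laurent polynomials in a variable $T$ by
\[
f(T)=\sum_{u\in V}a(u)\zeta^{\phi(u)}T^{\psi(u)},\qquad
g(T)=\sum_{u\in V}a(u)(-\zeta)^{\phi(u)}T^{\psi(u)} .
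\]
Multiply out $f(T)g(T)$, and collect the pairs $(u,u')$ according to the residue $r$ of
$\phi(u+u')$ modulo $N$, where $0\le r<N$. Because $\psi$ vanishes on $R$, the value
$\psi(u+u')$ depends only on $r$; call it $\psi_r$. The pair $(0,0)$ shows that
$\psi_0=0$. Since $\zeta^N=-1$, we obtain
\[
f(T)g(T)=\sum_r d_r\,\zeta^rT^{\psi_r}
\]
for some integers $d_r$, the sum being over the residues that occur. At $T=1$ the
left-hand side is $\eps\,\tau(\eps)=1$. So by linear independence $d_0=1$, and all the
other $d_r$ are $0$. Hence $f(T)g(T)=1$. Thus $f$ is a unit of $\C[T,T^{-1}]$, and
therefore has only one nonzero term.

On the other hand, the integers $\phi(u)$ $(u\in V)$ are distinct and lie strictly
between $-N/2$ and $N/2$. By Lemma \ref{L-squares}, the coefficient of $T^{\psi(u)}$ in
$f$ is then nonzero for every $u\in V$. Choose $k$ with $\psi(e_k)\ne0$. Both
$T^{\psi(e_k)}$ and $T^{-\psi(e_k)}$ occur in $f$, and this contradiction proves the
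claim.

Now choose $s$ linearly independent vectors in $R$, and let $L$ be the lattice that they
generate. By Lemma \ref{L-even} some $j_k$ is odd, so $\phi$ induces a surjection
$\Z^s\to\Z/N\Z$. Its kernel contains $L$, and therefore $N\le[\Z^s:L]$.

For any vector in $R$, the absolute values of the coordinates have sum at most $4$. Its
Euclidean length is therefore at most $\sqrt{10}$, unless the vector is $\pm4e_k$ for
some $k$. In that event $N\mid4j_k$, which forces $j_k=N/4$. So at most one of the $s$
chosen vectors is of this kind, and Hadamard's inequality gives
$[\Z^s:L]\le4\cdot10^{(s-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-lower}]
Since $10^3<2^{10}$, Proposition \ref{P-terms} gives
\[
2^{n-1}\le10^{(s-1)/2}\le2^{5(s-1)/3},
\]
so that $s\ge1+\frac35(n-1)$. Then, by Lemmas \ref{L-squares} and \ref{L-even},
\[
\M(\eps)=a_0^2+2\sum_{j>0}a_j^2\ \ge\ 1+8s\ \ge\ \frac{24n+21}{5}. \qedhere
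\]
\end{proof}

\end{document}
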